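\documentclass{amsart}

\usepackage[margin=60pt]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\AG}{\mathrm{AG}}
\newcommand{\BB}{\mathrm{B}}
\newcommand{\KK}{\mathrm{K}}
\newcommand{\GG}{\mathrm{GG}}

\title{Andrews--Gordon and Stanton type identities: a proof by shifting one index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Stanton found binomial and non-binomial extensions of the Andrews--Gordon and Bressoud identities. Dousse, Jang and Jouhet reproved them, obtained analogues of Kur\c sung\"oz and G\"ollnitz--Gordon type, and interpreted three of the non-binomial sums in terms of partitions. We give a short proof of these results. Replacing one summation index $s_i$ by $s_i+1$ yields a three-term relation, and this relation reduces both kinds of extension to the unextended identities. It also gives the partition interpretations, refined by the number of parts, without particle motion. We prove the unextended identities as well, so that the only theorem quoted in the proofs is the Jacobi triple product.
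\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

In this paper a \emph{partition} may have parts equal to $0$. It is encoded by its \emph{frequency sequence} $f=(f_0,f_1,\dots)$, in which $f_i$ counts the parts equal to $i$. Its size is $|f|=\sum_i if_i$ and its length is $\ell(f)=\sum_i f_i$. We take $0<|q|<1$ and write, as in~\cite{GR},
\[
(a)_n=(a;q)_n:=\prod_{i=0}^{n-1}(1-aq^i),\qquad (a_1,\dots,a_m)_n:=(a_1)_n\cdots(a_m)_n,
\]
with $1/(q)_n=0$ for $n<0$. An integer $k\geq1$ is fixed throughout.

The Rogers--Ramanujan identities were extended to all odd moduli by Gordon~\cite{Go} and Andrews~\cite{A74}, and to even moduli by Bressoud~\cite{Br79,Br80}. In analytic form, these results and two of their relatives read
\begin{equation}\label{eq:base}
\sum_{s_1\geq\dots\geq s_k\geq0}\frac{q^{s_1^2+\dots+s_k^2+s_{k-r+1}+\dots+s_k}}{(q)_{s_1-s_2}\cdots(q)_{s_{k-1}-s_k}}\,\beta_{s_k}=P(r)\qquad(0\leq r\leq k).
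\end{equation}
Here $\theta(r):=(q^{2k+2},q^{k+1-r},q^{k+1+r};q^{2k+2})_\infty/(q)_\infty$, and $(\beta,P)$ is one of the following four pairs.
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{l|c|c}
\text{Family}&\beta_n&P(r)\\ \hline
\AG\ \text{(Andrews--Gordon)}&1/(q)_n&(q^{2k+3},q^{k+1-r},q^{k+2+r};q^{2k+3})_\infty/(q)_\infty\\
\BB\ \text{(Bressoud)}&1/(q^2;q^2)_n&\theta(r)\\
\KK\ \text{(Kur\c sung\"oz)}&q^n/(q^2;q^2)_n&\bigl(\theta(r-1)+q\,\theta(r+1)\bigr)/(1+q)\\
\GG\ \text{(Bressoud--G\"ollnitz--Gordon)}&1/(q,-q^{1/2})_n&\bigl(\theta(r-\frac12)+q^{1/2}\theta(r+\frac12)\bigr)/(1+q^{1/2})
\end{array}
\]
The third line comes from~\cite{Kur,DJK} and the fourth from~\cite{Br80,DJJ}. The last column defines $P(r)$ for every $r\in\ZZ$.

Stanton~\cite{St} introduced a second parameter $j$ into the first two lines, in two different ways. Dousse, Jang and Jouhet~\cite{DJJ} did the same for the other two. We use the convention $s_0=\infty$, that is, $q^{s_0}=0$.

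\begin{thm}[Binomial extensions, \cite{St,DJJ}]\label{thm:bin}
Let $j,r\geq0$ with $j+r\leq k$, and let $J$ be any $j$-element subset of $\{1,\dots,k-r\}$. In each of the four families,
\begin{equation}\label{eq:bin}
\sum_{s_1\geq\dots\geq s_k\geq0}\frac{q^{s_1^2+\dots+s_k^2+s_{k-r+1}+\dots+s_k}}{(q)_{s_1-s_2}\cdots(q)_{s_{k-1}-s_k}}\,\beta_{s_k}\prod_{i\in J}(q^{s_{i-1}}+q^{-s_i})=\sum_{h=0}^j\binom jhP(r-j+2h).
\end{equation}
\end{thm}

\begin{thm}[Non-binomial extensions, \cite{St,DJJ}]\label{thm:non}
Let $j,r\geq0$ with $j+r\leq k$. In each of the four families,
\begin{equation}\label{eq:non}
\sum_{s_1\geq\dots\geq s_k\geq0}\frac{q^{s_1^2+\dots+s_k^2-s_1-\dots-s_j+s_{k-r+1}+\dots+s_k}}{(q)_{s_1-s_2}\cdots(q)_{s_{k-1}-s_k}}\,\beta_{s_k}=\sum_{h=0}^jP(r-j+2h).
\end{equation}
\end{thm}

The families $\AG$, $\BB$ and $\KK$ give Theorems~1.4--1.9 of~\cite{DJJ}. The family $\GG$ gives Theorems~1.11 and~1.12 there, once $q$ is replaced by $q^2$ and both sides are multiplied by $(-q;q^2)_\infty$. In answer to a question of Stanton, the same paper describes what the non-binomial sums count.

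\begin{thm}[{\cite[Theorems~1.14--1.16]{DJJ}}]\label{thm:part}
In the families $\AG$, $\BB$ and $\KK$, the left-hand side of~\eqref{eq:non} equals $\sum_f q^{|f|}$, where $f$ runs over the frequency sequences satisfying the following conditions:
\begin{itemize}
\item[(i)] $f_i+f_{i+1}\leq k$ for every $i\geq0$;
\item[(ii)] $f_0\leq j$ and $2f_0+f_1\leq k+j-r$, or equivalently $f_0\leq j-\max\{f_0+f_1-(k-r),0\}$;
\item[(iii)] whenever $f_i+f_{i+1}=k$, the integer $if_i+(i+1)f_{i+1}$ has the parity of $k+r-j$ in the family $\BB$, and the opposite parity in the family $\KK$. There is no such condition in the family $\AG$.
\end{itemize}
\end{thm}

Stanton's proof starts from Bressoud's Laurent polynomial proof of~\eqref{eq:base}. For Theorem~\ref{thm:bin} he adds a new expansion of these polynomials, obtained from the $q$-Vandermonde sum, and iterates it on an auxiliary family of functions. For Theorem~\ref{thm:non} he then uses inclusion--exclusion over the matchings of a path, followed by a Chu--Vandermonde evaluation. In~\cite{DJJ}, Theorem~\ref{thm:bin} is obtained from the Bailey lemma and three lemmas of McLaughlin and Lovejoy, and Theorem~\ref{thm:non} from two applications of the Bailey lattice. Theorem~\ref{thm:part} is proved there by the particle motion bijection of~\cite{W,DJK}, which has since been applied to parity restrictions in~\cite{DJ}.

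\medskip

Our observation is that the passage from $j=0$ to general $j$ needs no summation formula at all. Inside the multisum, the factor $q^{s_{i-1}}+q^{-s_i}$ can be traded for $q^{s_i}+q^{-s_{i+1}}$, simply by shifting $s_i$. We repeat this until the factor meets $q^{s_{k-r+1}+\dots+s_k}$, where its two terms change $r$ into $r+1$ and $r-1$. One induction then gives Theorems~\ref{thm:bin} and~\ref{thm:non} together, and the same relation gives Theorem~\ref{thm:part}.

Index shifts are a standard tool for multisums. They go back at least to~\cite{A74}, and are used systematically by Chern~\cite{Ch} and, under the name of atomic relations, by Russell~\cite{Ru}. The factors $q^{s_{i-1}}+q^{-s_i}$ are Stanton's. That their position is immaterial is part of his theorem, and is explained through Bailey pairs in~\cite[Remark~3.3]{DJJ}. What is new here is to prove this fact first, and to deduce the theorems from it.

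Section~\ref{sec:shift} contains the three-term relation. In Section~\ref{sec:ext} we deduce the extensions from~\eqref{eq:base}; this already proves Stanton's four theorems from the classical identities. In Section~\ref{sec:base} we prove~\eqref{eq:base} for all four families at once, which completes the proofs of Theorems~\ref{thm:bin} and~\ref{thm:non}. Section~\ref{sec:part} proves Theorem~\ref{thm:part}, using only Section~\ref{sec:shift}. Section~\ref{sec:final} collects some remarks.

\section{Shifting one index}\label{sec:shift}

Let $x$ and $t$ be complex numbers, with $1+tq^n\neq0$ for all $n\geq1$. For $\bs=(s_1,\dots,s_k)$ and a Laurent polynomial $w$ in $q^{s_1},\dots,q^{s_k}$, put
\begin{equation}\label{eq:mu}
\mu(\bs):=\frac{x^{s_1+\dots+s_k}q^{s_1^2+\dots+s_k^2}}{(q)_{s_1-s_2}\cdots(q)_{s_{k-1}-s_k}}\,\beta_{s_k},\qquad
\beta_n:=\frac1{(q,-tq)_n},\qquad
\br{w}:=\sum_{s_1\geq\dots\geq s_k\geq0}w\,\mu(\bs).
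\end{equation}
These sums converge absolutely. The values $t=0,1,q^{-1/2}$ give the families $\AG$, $\BB$, $\GG$. The family $\KK$ is twice the case $t=q^{-1}$ minus the case $t=1$, because
\begin{equation}\label{eq:K}
\frac{q^n}{(q^2;q^2)_n}=\frac{2}{(q,-1)_n}-\frac1{(q,-q)_n}.
\end{equation}
The variable $x$ is only needed in Section~\ref{sec:part}. Define
\[
y_i:=q^{-s_i}\quad(1\leq i\leq k),\qquad y_{k+1}:=1-t+tq^{s_k},\qquad Y_i:=xq^{s_{i-1}}+y_i\quad(1\leq i\leq k+1).
\]

\begin{lem}\label{lem:shift}
If $1\leq i\leq k$ and $w$ does not involve $s_i$, then $\br{wY_i}=\br{wY_{i+1}}$.
\end{lem}

\begin{proof}
Set $s_{k+1}=0$. We have
\[
y_i-y_{i+1}=q^{-s_i}(1-q^{s_i-s_{i+1}})\quad(i<k),\qquad y_k-y_{k+1}=q^{-s_k}(1-q^{s_k})(1+tq^{s_k}).
\]
So $y_i-y_{i+1}$ vanishes when $s_i=s_{i+1}$. Otherwise it cancels the last factor of $(q)_{s_i-s_{i+1}}$, or of $(q,-tq)_{s_k}$ if $i=k$. Replacing $s_i$ by $s_i+1$ therefore turns $(y_i-y_{i+1})\mu(\bs)$ into
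\[
q^{-s_i-1}\cdot xq^{2s_i+1}(1-q^{s_{i-1}-s_i})\,\mu(\bs)=x(q^{s_i}-q^{s_{i-1}})\,\mu(\bs).
\]
The new range is $s_{i+1}\leq s_i<s_{i-1}$, and the missing terms with $s_i=s_{i-1}$ are zero. Hence $\br{w(y_i-y_{i+1})}=x\br{w(q^{s_i}-q^{s_{i-1}})}$, which is the assertion.
\end{proof}

Now let
\[
M_r:=q^{s_{k-r+1}+\dots+s_k}\quad(0\leq r\leq k),\qquad M_{-1}:=y_{k+1}=(1-t)M_0+tM_1 .
\]

\begin{prop}[Three-term relation]\label{prop:key}
Let $r\geq0$ and $1\leq i\leq k-r$. If $v$ involves only $s_1,\dots,s_{i-1}$, then
\begin{equation}\label{eq:key}
\br{vY_iM_r}=\br{vM_{r-1}}+x\br{vM_{r+1}}.
\end{equation}
\end{prop}

\begin{proof}
The product $vM_r$ involves none of $s_i,\dots,s_{k-r}$. Lemma~\ref{lem:shift} thus allows us to replace $Y_i$ successively by $Y_{i+1},\dots,Y_{k-r+1}$. Finally, $Y_{k-r+1}M_r=M_{r-1}+xM_{r+1}$.
\end{proof}

For the non-binomial sums we put $v_j:=q^{-s_1-\dots-s_j}$ and $v_{-1}:=0$. Multiplying out gives
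\begin{equation}\label{eq:v}
v_jY_{j+1}=v_{j+1}+xv_{j-1}\qquad(0\leq j<k).
\end{equation}
For $x=1$ this is the induction step in Stanton's lemma on matchings~\cite[Section~3]{St}.

\section{Proofs of the binomial and non-binomial extensions}\label{sec:ext}

In this section and the next, $x=1$.

\begin{prop}\label{prop:red}
Let $\beta$ be as in~\eqref{eq:mu}, and let $P$ be a function on $\ZZ$ such that
\begin{itemize}
\item[(a)] $\br{M_r}=P(r)$ for $0\leq r\leq k$, that is, \eqref{eq:base} holds;
\item[(b)] $R(r):=P(r-1)-(1-t)P(r)-tP(r+1)$ is an odd function of $r$.
\end{itemize}
Then~\eqref{eq:bin} and~\eqref{eq:non} hold.
\end{prop}

\begin{proof}
Let $\phi=\sum_dc_dz^d$ be a Laurent polynomial with $c_d=c_{-d}$. We say that $v$ has \emph{symbol $\phi$ at level $i$} if $v$ involves only $s_1,\dots,s_i$ and
\begin{equation}\label{eq:symb}
\br{vM_r}=\sum_dc_dP(r+d)\qquad(0\leq r\leq k-i).
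\end{equation}
This property is linear in $(v,\phi)$ and persists at higher levels. By (a), the constant $1$ has symbol $1$ at level $0$.

Suppose that $v$ has symbol $\phi$ at level $i-1$, where $1\leq i\leq k$. Since $M_{-1}=(1-t)M_0+tM_1$, and since $\sum_dc_dR(d)=0$ by (b), the equality in~\eqref{eq:symb} also holds for $r=-1$. Then~\eqref{eq:key} shows that
\[
vY_i\ \text{ has symbol }\ (z+z^{-1})\phi\ \text{ at level } i .
\]
Apply this to the elements of $J$ in increasing order. The product $\prod_{i\in J}Y_i$ has symbol $(z+z^{-1})^j$ at level $k-r$, which is~\eqref{eq:bin}.

Next, the polynomials $\chi_j=\sum_{h=0}^jz^{2h-j}$ satisfy $(z+z^{-1})\chi_j=\chi_{j+1}+\chi_{j-1}$, with $\chi_{-1}=0$ and $\chi_0=1$. By~\eqref{eq:v} and induction, $v_j$ has symbol $\chi_j$ at level $j$, which is~\eqref{eq:non}.
\end{proof}

For $t=0$ and $t=1$, hypothesis (a) is the Andrews--Gordon identity and Bressoud's identity respectively. Hypothesis (b) follows from the evident symmetries $P(-1-r)=P(r)$ and $\theta(-r)=\theta(r)$ of the products. This proves Stanton's four theorems from the classical ones.

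\section{The unextended identities}\label{sec:base}

We now establish (a) and (b) for every $t$. The method is the classical one of Bressoud~\cite{Br83}. Linear terms are inserted by the symmetry argument of~\cite{GIS} and~\cite[Proposition~4.1]{BIS}, as in~\cite[Section~2]{St}. Keeping $t$ free lets us treat the four families together.

Define a sequence $(a_\ell)_{\ell\in\ZZ}$ by
\[
a_\ell:=(-1)^\ell q^{\ell^2}\prod_{i=1}^{\ell}\frac{t+q^i}{1+tq^i}\qquad(\ell\geq0)
\]
and by the symmetry
\begin{equation}\label{eq:S1}
a_{-1-\ell}=-q^{2\ell+1}a_\ell\qquad(\ell\in\ZZ).
\end{equation}
For $\ell\geq1$ we have $a_{-\ell}=-q^{2\ell-1}a_{\ell-1}$, and so $(t+q^\ell)a_{-\ell}=(1+tq^\ell)a_\ell$. It follows that
\begin{equation}\label{eq:S2}
\bigl(q^{-\ell}-(1-t)-tq^\ell\bigr)a_\ell=(q^{-\ell}-1)(1+tq^\ell)a_\ell\quad\text{is an odd function of }\ell .
\end{equation}

\begin{prop}\label{prop:base}
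The function $\displaystyle P(r):=\frac1{(q)_\infty}\sum_{\ell\in\ZZ}a_\ell q^{k\ell^2+r\ell}$ satisfies hypotheses {\rm(a)} and {\rm(b)} of Proposition~\ref{prop:red}.
\end{prop}

\begin{proof}
Hypothesis (b) follows from~\eqref{eq:S2} on changing $\ell$ into $-\ell$. For (a), put $\kappa_\ell(n):=1/((q)_{n-\ell}(q)_{n+\ell})$. For a sequence $b$, write $[b_\ell]_n:=\sum_{\ell\in\ZZ}b_\ell\kappa_\ell(n)$, which is a finite sum. We use two rules:
\begin{align}
\sum_{m=0}^n\frac{q^{m^2}}{(q)_{n-m}}[b_\ell]_m&=[q^{\ell^2}b_\ell]_n&&\text{for every }b,\label{eq:R1}\\
q^n[b_\ell]_n&=[q^\ell b_\ell]_n&&\text{if $b$ has the symmetry~\eqref{eq:S1}.}\label{eq:R2}
\end{align}
For~\eqref{eq:R1}, compare the coefficients of $b_\ell$, where we may assume $0\leq\ell\leq n$. With $N=n-\ell$, $c=q^{2\ell}$ and $i=m-\ell$, the claim becomes
\[
\sum_{i=0}^N\frac{(q)_N}{(q)_i(q)_{N-i}}\,\frac{c^iq^{i^2}}{(cq)_i}=\frac1{(cq)_N}.
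\]
This sorts the partitions with parts in $\{1,\dots,N\}$ by the side $i$ of their Durfee square, with $c$ marking the number of parts. For~\eqref{eq:R2}, the right side minus the left side is $\sum_\ell q^\ell b_\ell/((q)_{n-\ell-1}(q)_{n+\ell})$, in which the terms $\ell$ and $-1-\ell$ cancel.

Next we show that $[a_\ell]_n=\beta_n$. Since $\kappa_\ell$ is even in $\ell$, \eqref{eq:S2} gives $[q^{-\ell}a_\ell]_n=(1-t)[a_\ell]_n+t[q^\ell a_\ell]_n$. Combining this with $\kappa_\ell(n-1)=(1-q^{n-\ell})(1-q^{n+\ell})\kappa_\ell(n)$ and~\eqref{eq:R2}, we find for $n\geq1$ that
\[
[a_\ell]_{n-1}=\bigl(1+q^{2n}-q^n(1-t+(1+t)q^n)\bigr)[a_\ell]_n=(1-q^n)(1+tq^n)[a_\ell]_n .
\]
As $[a_\ell]_0=1$, the claim follows.

Starting from $\beta_n=[a_\ell]_n$, apply~\eqref{eq:R2} followed by~\eqref{eq:R1}, $r$ times over. This is allowed because multiplication by $q^{\ell^2+\ell}$ preserves~\eqref{eq:S1}. Then apply~\eqref{eq:R1} a further $k-r$ times. The result is
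\[
\sum_{n\geq s_1\geq\dots\geq s_k\geq0}\frac{M_r\,\mu(\bs)}{(q)_{n-s_1}}=[q^{k\ell^2+r\ell}a_\ell]_n .
\]
Letting $n\to\infty$ gives (a), by dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:bin} and~\ref{thm:non}]
By Propositions~\ref{prop:red} and~\ref{prop:base}, it remains only to identify $P$. Cancelling factors in the product that defines $a_\ell$ gives
\[
\renewcommand{\arraystretch}{2.2}
\begin{array}{c|cccc}
t&0&1&q^{-1/2}&q^{-1}\\ \hline
(-1)^\ell q^{-\ell^2}a_\ell&\ q^{\ell(\ell+1)/2}\ &\ 1\ &\ \dfrac{q^{-\ell/2}+q^{(\ell+1)/2}}{1+q^{1/2}}\ &\ \dfrac12+\dfrac{q^{-\ell}+q^{\ell+1}}{2(1+q)}
\end{array}
\]
Each entry is invariant under $\ell\mapsto-1-\ell$, so it is valid for all $\ell\in\ZZ$. Now use the Jacobi triple product~\cite[(II.28)]{GR},
\[
\sum_{\ell\in\ZZ}(-1)^\ell z^\ell p^{\ell(\ell-1)/2}=(p,z,p/z;p)_\infty .
\]
With $p=q^{2k+3}$ and $z=q^{k+2+r}$, it shows that $t=0$ gives the function $P$ of the family $\AG$. With $p=q^{2k+2}$ and $z=q^{k+1+r}$, it shows that $(q)_\infty\theta(r)=\sum_\ell(-1)^\ell q^{(k+1)\ell^2+r\ell}$. Hence $t=1$ and $t=q^{-1/2}$ give the families $\BB$ and $\GG$. Finally, \eqref{eq:bin} and~\eqref{eq:non} are linear in $(\beta,P)$, and twice the case $t=q^{-1}$ minus the case $t=1$ gives the family $\KK$, by~\eqref{eq:K}.
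\end{proof}

\section{Proof of the partition interpretations}\label{sec:part}

We show that the sums and the partitions satisfy the same recurrences, in the manner of~\cite[Chapter~7]{A76} and~\cite{Br79}. In each of the families $\AG$, $\BB$, $\KK$, for $j,r\geq0$ with $j+r\leq k$, put
\[
F(j,r;x):=\br{v_jM_r},\qquad Z(j,r;x):=\sum_fx^{\ell(f)}q^{|f|}.
\]
The bracket is formed with the $\beta$ of the family, and $f$ runs over the sequences satisfying (i)--(iii) of Theorem~\ref{thm:part}. In the families $\AG$ and $\BB$ we also allow $r=-1$ with $0\leq j<k$. Here $M_{-1}=1$ and $M_{-1}=q^{s_k}$ respectively. All these series lie in $1+x\ZZ[[x,q]]$. We omit $x$ when it does not vary, and show the family as a subscript when needed.

\begin{lem}\label{lem:rec}
Both $H=F$ and $H=Z$ satisfy
\begin{align}
H(j,r)&=H(j-1,r-1)+x^jH(0,j+r)&&(j\geq1,\ r\geq0;\ r\geq1\text{ in the family }\KK),\label{eq:H1}\\
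H(0,r;x)&=H(k-r,0;xq)&&(0\leq r\leq k),\label{eq:H2}
\end{align}
and, for $0\leq j<k$,
\begin{equation}\label{eq:H3}
H_\AG(j,-1)=H_\AG(j,0),\qquad H_\BB(j,-1)=H_\KK(j,0)=H_\BB(j,1),\qquad H_\KK(k,0)=H_\BB(k-1,0).
\end{equation}
\end{lem}

\begin{proof}
For $F$, the relations~\eqref{eq:H2} and~\eqref{eq:H3} hold term by term. For any $t$, with $F(-1,r)=0$, equations~\eqref{eq:key} and~\eqref{eq:v} give
\[
F(j+1,r)-F(j,r-1)=x\bigl(F(j,r+1)-F(j-1,r)\bigr)\qquad(j,r\geq0,\ j+r<k).
\]
Iterating this yields~\eqref{eq:H1}. For $r\geq1$ the weight $M_{-1}$ does not occur, so~\eqref{eq:H1} passes to the family $\KK$ by~\eqref{eq:K}.

We turn to $Z$. For~\eqref{eq:H1}, the sequences with $f_0<j$ are exactly those counted by $Z(j-1,r-1)$. Those with $f_0=j$ satisfy $f_1\leq k-j-r$, and deleting their parts $0$ gives the sequences counted by $Z(0,j+r)$. Indeed, the parity in (iii) is the same for $(j,r)$ and $(0,j+r)$. Moreover, (iii) at $i=0$ applies only if $r=0$ and $(f_0,f_1)=(j,k-j)$, and it then holds in the family $\BB$.

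For~\eqref{eq:H2}, subtract $1$ from every part of a partition counted by $Z(0,r)$. The bound $f_1\leq k-r$ becomes $f_0\leq k-r$, and the second inequality in (ii) for $(k-r,0)$ then follows from (i). When $f_i+f_{i+1}=k$, the quantity in (iii) drops by $k$, which is the required change of parity. The original condition (iii) at $i=0$ is not lost: it applies only if $f_1=k$, and is then the same as the condition at $i=1$.

For~\eqref{eq:H3}, note that (i) and $f_0\leq j$ imply $2f_0+f_1\leq k+j$, with equality only if $(f_0,f_1)=(j,k-j)$. This settles the family $\AG$. The series $Z_\BB(j,-1)$, $Z_\KK(j,0)$ and $Z_\BB(j,1)$ all impose the parity of $k-j+1$, which excludes the case of equality, so they coincide. For $j=k$ the same exclusion says that $f_0\leq k-1$, and gives $Z_\KK(k,0)=Z_\BB(k-1,0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:part}]
The differences $\Delta=F-Z$ satisfy \eqref{eq:H1}--\eqref{eq:H3} and are divisible by $x$. Suppose that $q^N$ divides all of them, as it does for $N=0$. By~\eqref{eq:H2}, $q^{N+1}$ divides each $\Delta(0,r)$ with $r\geq0$. By \eqref{eq:H1}, \eqref{eq:H3} and induction on $j$, it then divides every $\Delta(j,r)$, first in the families $\AG$ and $\BB$, and then in the family $\KK$. Hence $F=Z$. Setting $x=1$ completes the proof.
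\end{proof}

\section{Final remarks}\label{sec:final}

\begin{enumerate}
\item Our proof of Theorem~\ref{thm:part} shows in addition that $s_1+\dots+s_k$ records the number of parts. It is not bijective. The bijection of~\cite{DJJ} gives more information, since it attaches a meaning to each $s_i$ separately.

\item Two further identities of Slater type, \cite[Theorems~4.3 and~4.4]{DJJ}, concern the sums~\eqref{eq:non} for $t=0$ and $t=q^{-1/2}$ with an extra factor $\omega(s_1)$, where $\omega(n)=(-1)_nq^{-n(n-1)/2}$. Our argument applies to these sums too. Take $x=1$ and include $\omega(s_1)$ in $\mu$. As $\omega(n+1)=(1+q^{-n})\omega(n)$, Lemma~\ref{lem:shift} remains true if $Y_1$ is redefined as $q^{-s_1}-1$. In Proposition~\ref{prop:base} only the sum over $s_1$ changes. It is evaluated by the following limiting case of the $q$-Gauss sum~\cite[(II.5)]{GR}:
\[
\sum_{n\geq0}\omega(n)q^{n^2}\kappa_\ell(n)=\frac{(-q)_\infty}{(q)_\infty}\,\frac{2q^{\ell^2/2}}{q^{\ell/2}+q^{-\ell/2}} .
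\]
The right side is even in $\ell$, so (a) and (b) hold with $P$ replaced by
\[
P^*(r):=\frac{(-q)_\infty}{(q)_\infty}\sum_{\ell\in\ZZ}\frac{2a_\ell\,q^{(k-1/2)\ell^2+r\ell}}{q^{\ell/2}+q^{-\ell/2}} .
\]
Now $v_1=Y_1+1$, and~\eqref{eq:v} still holds for $j\geq1$. Thus $v_j$ has symbol $\sum_{d=-j}^jz^d$, and the proof of Proposition~\ref{prop:red} gives
\[
\br{v_jM_r}=\sum_{d=-j}^jP^*(r+d),\qquad
\Bigl\langle M_r\prod_{i\in J}Y_i\Bigr\rangle=\sum_{h=0}^j\binom jhP^*(r-j+2h).
\]
The first formula is the theta series form of the two identities of~\cite{DJJ}. The second is a binomial version, whose existence is asked about in the final remarks of that paper.

\item The recurrence $\kappa_\ell(n-1)=(1-q^{n-\ell})(1-q^{n+\ell})\kappa_\ell(n)$ is a rank one difference Toda equation. Connections between such equations and multisums like~\eqref{eq:base} are developed in~\cite{FFJMM}.
\end{enumerate}

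\end{document}
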